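# LLT polynomials, elementary symmetric functions and affine braids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach an LLT polynomial, defined as a sum over colorings, to every element of the affine Hecke algebra of type A. We prove a closed formula for its expansion in the elementary basis. After the shift $q\mapsto q+1$ the formula is positive for every positive affine braid. It contains the known orientation formulas for ordinary and circular unit-interval graphs. For tuples of such graphs, and for Kazhdan–Lusztig elements, the coefficient of $\mathrm e_\lambda$ lies in $(q-1)^{n-\ell(\lambda)}\mathbb N[q]$.

We also determine all connected unit-interval graphs whose LLT polynomial is given by a generalized cocharge.

## 1. Introduction

### 1.1. Background on LLT polynomials

The unicellular LLT polynomial $\mathrm G_{\mathbf a}(\mathbf x;q)$ counts the colorings of a unit-interval graph by ascents. Alexandersson [Ale19] proved an identity between generalized cocharge and orientations. He deduced that $\mathrm G_{\mathbf a}(\mathbf x;q+1)$ is $\mathrm e$-positive for melting lollipops. For all unit-interval graphs he conjectured, as did the authors of [GHQR19], that
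$$\mathrm G_{\mathbf a}(\mathbf x;q+1)=\sum_\theta q^{\operatorname{asc}(\theta)}\mathrm e_{\pi(\theta)}(\mathbf x).\tag{1}$$
Here $\theta$ ranges over orientations, and $\pi(\theta)$ records the sizes of the classes of vertices with the same highest reachable vertex.

D'Adderio [DAd20] proved the positivity, and Alexandersson and Sulzgruber [AS22] proved (1). Abreu and Nigro [AN21] gave a version in terms of increasing forests. Recently Alexandersson and Dai [AD26] proved (1) for the circular graphs of [AP18], and refined it to flip classes of orientations.

### 1.2. Background on Hecke algebra traces

By [CHSS16] and [CM18], $\mathrm G_{\mathbf a}$ is a plethystic transform of the Frobenius character of a special element of the Hecke algebra of $S_n$. Kim and Oh [KO26] apply such a transform to tuples of Hessenberg functions and find the monomial expansion.

Traces can be computed by the recursion of Geck and Pfeiffer [GP93], which He and Nie [HN14] extended to affine Hecke algebras. This recursion is positive in $q-1$, so it explains shifted positivity, but it gives no closed formula. For ordinary braids, the descending-diagram algorithm of skein theory gives a state sum, see Turaev [Tur88] and Jaeger [Jae91]. For $S_n$, the expansion in Section 4 is an algebraic form of that algorithm. The algorithm starts from an outermost strand, and an affine braid has none. We replace it by a contraction argument.

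### 1.3. Main results

We define $\mathrm G(h)$ for every $h$ in the affine Hecke algebra and prove the following.

- **A formula for every $h$** (Theorem 3). We have
$$\mathrm G(h)=\sum_{\sigma}(q-1)^{n-\operatorname{cyc}(\sigma)}\,\big([T_{\sigma\hat\sigma}]\,hT_{\hat\sigma}\big)\,\mathrm e_{\lambda(\sigma)}(\mathbf x).\tag{2}$$
The sum is over affine permutations of finite order, $\lambda(\sigma)$ is the cycle type, and $\hat\sigma$ is the cycle notation of $\sigma$ without parentheses.

- **Positivity and its range** (Corollary 5). After the shift, (2) is positive on the whole cone spanned by the $T_w$. For each real $q\ge1$, no larger multiplicatively closed set has this property.

- **Tuples of graphs** (Theorem 13). We obtain a positive combinatorial formula for any tuple of circular unit-interval graphs. For a single graph it reduces to (1).

- **Positivity without the shift** (Theorem 16). For every finite or affine Kazhdan–Lusztig element, the coefficient of $\mathrm e_\lambda$ lies in $(q-1)^{n-\ell(\lambda)}\mathbb N[q]$.

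- **The range of the cocharge formula** (Theorem 18). Among connected graphs, the cocharge formula used in [Ale19] holds only for melting lollipops. With arbitrary weights, it holds only for the two-headed melting lollipops of [Wan25].

We do not obtain an analogue of the flip-class refinement of [AD26].

Section 2 contains the definitions and the main theorem, which is proved in Sections 3 and 4. Sections 5, 6 and 7 treat graphs, Kazhdan–Lusztig elements and cocharge.

## 2. Preliminaries

Fix $n\ge2$ and let $[k]_q=1+q+\dots+q^{k-1}$. *Periodic* means invariant under translation by $n$. Pairs of integers are always counted up to this translation.

### 2.1. Circular unit-interval graphs

**Definition 1.** A *circular area sequence* is a periodic sequence $\mathbf a=(a_j)_{j\in\mathbb Z}$ of non-negative integers with $a_{j+1}\le a_j+1$. Thus $b(j):=j-a_j$ is weakly increasing. The graph $\Gamma_{\mathbf a}$ has the edges $(i,j)$ with $b(j)\le i<j$.

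A *coloring* is a periodic map $\kappa$ from $\mathbb Z$ to the positive integers. Let $\operatorname{asc}(\kappa)$ count the edges $(i,j)$ with $\kappa(i)<\kappa(j)$, and set
$$\mathrm G_{\mathbf a}(\mathbf x;q):=\sum_\kappa q^{\operatorname{asc}(\kappa)}\mathbf x^\kappa,\qquad \mathbf x^\kappa:=x_{\kappa(1)}\cdots x_{\kappa(n)}.$$

We call $\mathbf a$ *ordinary* if $a_1=0$. In that case $\mathrm G_{\mathbf a}$ is the usual unicellular LLT polynomial.

### 2.2. The affine Hecke algebra

Let $W$ be the group of bijections $w:\mathbb Z\to\mathbb Z$ with $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. It is a Coxeter group, generated by the periodic transpositions $s_i=(i\ \,i{+}1)$ for $i\in\mathbb Z/n$. We write $\ell(w)$ for the length.

The Hecke algebra $H$ is the $\mathbb Z[q^{\pm1}]$-algebra with basis $\{T_w\}_{w\in W}$ in which $T_i:=T_{s_i}$ satisfies
$$T_iT_w=\begin{cases}T_{s_iw}&\text{if } w^{-1}(i)<w^{-1}(i+1),\\ qT_{s_iw}+(q-1)T_w&\text{otherwise.}\end{cases}\tag{3}$$
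The same rule holds for $T_wT_i$, with $ws_i$ and the condition $w(i)<w(i+1)$. A *positive braid* is a product of generators $T_i$. Let $H_m$ be the span of the $T_w$ with $\ell(w)\le m$.

### 2.3. Labelings and walks

A *labeling* is an injective map $U:\mathbb Z\to\mathbb R$ with $U(i+n)=U(i)+n$. We view $U(i)$ as the label in position $i$. There is a unique $u\in W$ such that $Uu$ is increasing, and we say that $u$ *sorts* $U$. Put
$$\langle\sigma,h\rangle_U:=[T_{\sigma u}]\,hT_u\qquad(\sigma\in W,\ h\in H).$$

Let $h=T_{i_r}^{\pm1}\cdots T_{i_1}^{\pm1}$. A *walk* starts at $U$ and reads the letters from right to left. At a letter $T_i^{\pm1}$ it either *swaps* the labels in positions $i$ and $i+1$, periodically, or *stays*. The weights are as follows.

| letter | labels in positions $i,i+1$ | swap | stay |
|---|---|---|---|
| $T_i$ | increasing | $1$ | $0$ |
| $T_i$ | decreasing | $q$ | $q-1$ |
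| $T_i^{-1}$ | increasing | $q^{-1}$ | $q^{-1}-1$ |
| $T_i^{-1}$ | decreasing | $1$ | $0$ |

Since $\tau u$ sorts $U\tau^{-1}$, rule (3) shows that $\langle\sigma,h\rangle_U$ is the total weight of the walks from $U$ to $U\sigma^{-1}$.

In particular, for $h\in H_m$ this coefficient depends only on the comparisons between $U(i)$ and $U(j)$ with $|i-j|\le2m$. We refer to this as *locality*.

### 2.4. The LLT polynomial of a Hecke algebra element

For a coloring $\kappa$ and a large integer $K$, consider the labeling $V_\kappa(i):=i-nK\kappa(i)$. For $i<j$ at bounded distance, $V_\kappa(i)>V_\kappa(j)$ holds exactly when $\kappa(i)<\kappa(j)$.

**Definition 2.** The *LLT polynomial* of $h\in H$ is
$$\mathrm G(h):=\sum_\kappa\langle\mathrm{id},h\rangle_{V_\kappa}\,\mathbf x^\kappa .$$
By locality, this does not depend on the large integer $K$.

### 2.5. The formula

Let $\sigma\in W$ have finite order. Its cycles on $\mathbb Z$ are finite, so no cycle contains two integers congruent modulo $n$. Taking one cycle from each translation class, the cycle lengths form a partition $\lambda(\sigma)$ of $n$. Let $\operatorname{cyc}(\sigma)$ be its number of parts.

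Write each cycle as $(i,\sigma(i),\sigma^2(i),\dots)$ with $i$ minimal, and list the cycles by increasing minima. Erasing the parentheses gives the one-line notation of a unique $\hat\sigma\in W$.

**Theorem 3.** *Formula (2) holds for every $h\in H$.*

**Example 4.** Let $n=3$ and $h=T_1T_2T_1$. A closed walk either stays three times, or swaps, stays and swaps. The first kind requires $\kappa(1)<\kappa(2)<\kappa(3)$, and the second requires $\kappa(1)<\kappa(3)$. Hence
$$\mathrm G(h)=(q-1)^3\mathrm e_3+q(q-1)\mathrm e_{21}.$$
In (2) only $\sigma=(1\,3\,2)$ and $\sigma=(1\,3)(2)$ contribute. Both have $\hat\sigma=132$, and their coefficients are $q-1$ and $q$.

**Corollary 5.** *Let $h=\sum_w c_wT_w$.*

*(a) If all $c_w\in\mathbb N[q-1]$, for instance if $h$ is a positive braid, then $\mathrm G(h)$ is $\mathrm e$-positive after $q\mapsto q+1$.*

*(b) Fix a real $q\ge1$ and let the $c_w$ be real. Then $\mathrm G(hT_v)$ is $\mathrm e$-positive for all $v\in W$ if and only if all $c_w\ge0$.*

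*Proof.* By (3), the structure constants of $H$ lie in $\mathbb N[q-1]$. Together with (2), this proves (a) and the "if" part of (b). Only $\sigma=\mathrm{id}$ contributes to $\mathrm e_{1^n}$. So the coefficient of $\mathrm e_{1^n}$ in $\mathrm G(hT_{w^{-1}})$ is $[T_{\mathrm{id}}]\,hT_{w^{-1}}=q^{\ell(w)}c_w$, which gives the converse. ∎

## 3. Properties of LLT polynomials

For $h$ in the Hecke algebra of $S_n$, the monomial coefficients of $\mathrm G(h)$ are the traces attached to relative norms, compare [WW15]. The trace property persists in the affine case.

**Proposition 6.** *We have $\mathrm G(gh)=\mathrm G(hg)$ for all $g,h\in H$.*

*Proof.* It suffices to take $g=T_i$. Let $u$ sort $V_\kappa$.

Suppose that $\kappa(i)=\kappa(i+1)$. The integer labels $V_\kappa(i)$ and $V_\kappa(i+1)$ are then consecutive, so $u(j)=i$ and $u(j+1)=i+1$ for some $j$. Thus $s_iu=us_j$ and $T_iT_u=T_uT_j$. By (3),
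$$[T_u]\,T_ihT_u=q\,[T_{s_iu}]\,hT_u=[T_u]\,hT_uT_j=[T_u]\,hT_iT_u .$$

Otherwise pair $\kappa$ with $\kappa s_i$, which has the same monomial. By locality we may replace $V_{\kappa s_i}$ by $V_\kappa s_i$, and this labeling is sorted by $s_iu$. The two colorings therefore contribute the trace of one diagonal $2\times2$ block of the matrix of left multiplication, namely the block indexed by $\{u,s_iu\}$. The matrix of $T_i$ is block diagonal with respect to such pairs. So the blocks of $T_ih$ and $hT_i$ have the forms $AB$ and $BA$, and their traces agree. ∎

For $J\subsetneq\mathbb Z/n$, let $\lambda(J)$ list the component sizes of the graph on $\mathbb Z/n$ with edges $(j,j+1)$, $j\in J$.

**Lemma 7.** *For any order of the factors, $\mathrm G\big(\prod_{j\in J}T_j\big)=(q-1)^{|J|}\mathrm e_{\lambda(J)}$.*

*Proof.* A non-empty product of distinct generators of $W$ is not the identity, so a closed walk never swaps. It has weight $(q-1)^{|J|}$ if $\kappa(j)<\kappa(j+1)$ for all $j\in J$, and weight $0$ otherwise. ∎

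## 4. A pair of dual bases

### 4.1. A contraction property

Let $u$ sort $U$, and let $\rho=s_{i_r}\cdots s_{i_1}$ be a reduced word. Starting from $U$, swap at $i_1,\dots,i_r$ in turn. By (3),
$$T_{\rho u}T_u^{-1}=T_{i_r}^{\pm1}\cdots T_{i_1}^{\pm1},\tag{4}$$
where a letter has exponent $+1$ exactly when the two labels it swaps are increasing. These elements are the Mikado braids of Dyer, see [Gob17].

The difference of two labelings is periodic. We put $\|U-V\|^2:=\sum_{i=1}^n(U(i)-V(i))^2$.

**Lemma 8.** *If $\sigma\ne\rho$ and $\langle\sigma,T_{\rho u}T_u^{-1}\rangle_V\ne0$, then $\|U\rho^{-1}-V\sigma^{-1}\|<\|U-V\|$.*

*Proof.* Take a walk of non-zero weight from $V$ to $V\sigma^{-1}$ for the word (4). Alongside it, move from $U$ to $U\rho^{-1}$ by swapping at every letter. When both labelings swap, their distance does not change.

Suppose that the walk stays at a letter $T_i^{\pm1}$. Let $y,y'$ be the current $U$-labels and $z,z'$ the current $V$-labels in positions $i,i+1$. By the table and the sign rule in (4), these two pairs are ordered in opposite ways. The squared distance therefore changes by
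$$(y'-z)^2+(y-z')^2-(y-z)^2-(y'-z')^2=2(y-y')(z-z')<0.$$
Since $\sigma\neq\rho$, the walk stays at least once. ∎

### 4.2. A labeling for every affine permutation

Put $N:=n!$ and $\varepsilon:=1/(2N^2)$. For $\sigma\in W$ we have $\sigma^N(i)\equiv i \pmod n$. The *drift*
$$d_\sigma(i):=\big(\sigma^N(i)-i\big)/N$$
is therefore periodic and constant on the orbits of $\sigma$. It vanishes identically exactly when $\sigma$ has finite order. For an irrational $L>0$, define
$$P_\sigma(i):=\min_{k\ge0}\Big(\sigma^{-k}(i)+k\big(d_\sigma(i)+\varepsilon\big)\Big),\qquad U_\sigma:=P_\sigma-L\,d_\sigma .$$

**Lemma 9.** *The map $U_\sigma$ is a labeling, and*
$$P_\sigma(i)=\min\big(i,\ P_\sigma(\sigma^{-1}i)+d_\sigma(i)+\varepsilon\big),\tag{5}$$
$$\big|P_\sigma(i)-P_\sigma(\sigma^{-1}i)-d_\sigma(i)\big|<\tfrac1{2N}.\tag{6}$$
*If $\sigma$ has finite order, then $\hat\sigma$ sorts $U_\sigma$.*

*Proof.* The function $k\mapsto\sigma^{-k}(i)+kd_\sigma(i)$ has period $N$ and values in $\frac1N\mathbb Z$. Let $\mu(i)$ be its minimum, and let $k(i)<N$ be the least $k\ge0$ attaining it. As $\varepsilon k(i)<\frac1{2N}$, we have
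$$P_\sigma(i)=\mu(i)+\varepsilon k(i),$$
and this rational number determines $\mu(i)$ and $k(i)$.

Since $L$ is irrational, $U_\sigma(i)$ determines $d_\sigma(i)$ and $P_\sigma(i)$. It thus determines $k(i)$ and $\sigma^{-k(i)}(i)$, and hence $i$. Clearly $U_\sigma(i+n)=U_\sigma(i)+n$, so $U_\sigma$ is a labeling.

Separating the term $k=0$ gives (5). Periodicity in $k$ gives $\mu(i)=\mu(\sigma^{-1}i)+d_\sigma(i)$, and (6) follows.

If $\sigma$ has finite order, then $\mu(i)$ is the minimum of the cycle of $i$, and $i=\sigma^{k(i)}(\mu(i))$. This proves the last claim. ∎

Let $u_\sigma$ sort $U_\sigma$, and put $M_\sigma:=T_{\sigma u_\sigma}T_{u_\sigma}^{-1}$. By (4), $M_\sigma$ is a power of $q$ times $T_\sigma$, plus shorter terms. So the $M_\sigma$ with $\ell(\sigma)\le m$ form a basis of $H_m$.

**Proposition 10.** *Fix $m$ and let $L$ be sufficiently large. Then the following hold for all $\rho,\sigma$ of length at most $m$.*

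*(a) The coefficient $\langle\sigma,M_\rho\rangle_{U_\sigma}$ is $1$ if $\sigma=\rho$, and $0$ otherwise.*

*(b) If $\rho$ has infinite order, then $\mathrm G(M_\rho)=0$.*

*Proof.* (a) The case $\sigma=\rho$ is immediate from the definitions. For $\sigma\ne\rho$ put
$$D:=U_\rho-U_\sigma,\qquad D':=U_\rho\rho^{-1}-U_\sigma\sigma^{-1},\qquad\delta:=d_\rho-d_\sigma .$$
By Lemma 8 it suffices to show that $\|D'\|\ge\|D\|$.

Suppose that $\delta=0$. The terms containing $L$ cancel. The map $y\mapsto\min(i,y)$ does not increase distances, so (5) gives $|D(i)|\le|D'(i)|$ for all $i$.

Suppose that $\delta\ne0$. Since drifts are constant on orbits,
$$\eta:=D-D'=(P_\rho-P_\rho\rho^{-1})-(P_\sigma-P_\sigma\sigma^{-1}),$$
which does not depend on $L$. By (6), $|\eta(i)-\delta(i)|<\frac1N$. As $\delta(i)\in\frac1N\mathbb Z$, we get $\delta(i)\eta(i)>0$ whenever $\delta(i)\ne0$. Now $D=-L\delta+O(1)$ as $L\to\infty$, so
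$$\|D'\|^2-\|D\|^2=2L\sum_{i=1}^n\delta(i)\eta(i)+O(1).\tag{7}$$
This is positive for large $L$, and there are only finitely many pairs $(\rho,\sigma)$.

(b) Fix $K$ large enough for all of $H_m$. By locality it suffices to prove $\langle\mathrm{id},M_\rho\rangle_{V_\kappa}=0$ for the finitely many $\kappa$ with colors in $\{1,\dots,n\}$. Take
$$D:=U_\rho-V_\kappa,\qquad D':=U_\rho\rho^{-1}-V_\kappa,\qquad\delta:=d_\rho\neq0 .$$
Then $\eta=P_\rho-P_\rho\rho^{-1}$, and (6) again shows that (7) is positive for large $L$. Now apply Lemma 8. ∎

### 4.3. Proof of the formula

**Lemma 11.** *If $\sigma$ has finite order, then $M_\sigma=T_{\hat\sigma}\big(\prod_{j\in J}T_j\big)T_{\hat\sigma}^{-1}$, where $|J|=n-\operatorname{cyc}(\sigma)$ and $\lambda(J)=\lambda(\sigma)$.*

*Proof.* Let $J$ be the set of $j\in\mathbb Z/n$ such that $\hat\sigma(j)$ and $\hat\sigma(j+1)$ lie in the same cycle. The word $\sigma\hat\sigma$ arises from $\hat\sigma$ by moving the first entry of each cycle to the end of that cycle. This amounts to multiplying on the right once by each $s_j$ with $j\in J$. The moving entry is the minimum of its cycle, so each step increases the length. Hence $T_{\sigma\hat\sigma}=T_{\hat\sigma}\prod_{j\in J}T_j$. ∎

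*Proof of Theorem 3.* Let $h\in H_m$. The coefficients $\langle\sigma,h\rangle_U$ vanish when $\ell(\sigma)>m$. By Proposition 10(a),
$$h=\sum_{\ell(\sigma)\le m}\langle\sigma,h\rangle_{U_\sigma}\,M_\sigma .\tag{8}$$
Apply $\mathrm G$. The terms of infinite order vanish by Proposition 10(b). If $\sigma$ has finite order, its coefficient is $[T_{\sigma\hat\sigma}]\,hT_{\hat\sigma}$ by Lemma 9. Finally, Lemma 11, Proposition 6 and Lemma 7 give $\mathrm G(M_\sigma)=(q-1)^{n-\operatorname{cyc}(\sigma)}\mathrm e_{\lambda(\sigma)}$. ∎

## 5. The case of unit-interval graphs

For a circular area sequence $\mathbf a$, put
$$W_{\mathbf a}:=\{\sigma\in W:\sigma(j)\ge b(j)\text{ for all }j\},\qquad C_{\mathbf a}:=\sum_{\sigma\in W_{\mathbf a}}T_\sigma .$$
The set $W_{\mathbf a}$ is finite, because the numbers $\sigma(j)-j$ are bounded below and sum to zero over a period. For $\sigma\in W_{\mathbf a}$ and a labeling $U$, let
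$$\operatorname{st}_{\mathbf a}(\sigma,U):=\#\{(x,y):x<y,\ \sigma(x)\ge b(y),\ U(x)>U(y)\}.$$

**Lemma 12.** *The coefficient $\langle\sigma,C_{\mathbf a}\rangle_U$ is $q^{\operatorname{st}_{\mathbf a}(\sigma,U)}$ if $\sigma\in W_{\mathbf a}$, and $0$ otherwise. In particular, $\mathrm G(C_{\mathbf a})=\mathrm G_{\mathbf a}$.*

*Proof.* We prove $C_{\mathbf a}T_u=\sum_{\sigma\in W_{\mathbf a}}q^{\operatorname{st}(\sigma,u^{-1})}T_{\sigma u}$ by induction on $\ell(u)$. The case $u=\mathrm{id}$ is clear.

Suppose that $i:=u(k)<j:=u(k+1)$, and multiply the identity for $u$ by $T_k$ on the right. The labelings $U:=u^{-1}$ and $U':=(us_k)^{-1}$ order all pairs alike, except for $(i,j)$ and its translates.

Let $t$ be the periodic transposition $(i\ j)$. Split $W$ into pairs $\{\sigma,\sigma t\}$ with $\sigma(i)<\sigma(j)$. Then $\sigma tu=\sigma us_k$ is longer than $\sigma u$. Moreover, $\sigma t\in W_{\mathbf a}$ if and only if $\sigma\in W_{\mathbf a}$ and $\sigma(i)\ge b(j)$. This leaves two cases.

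- *Only $\sigma$ lies in $W_{\mathbf a}$.* Then $\operatorname{st}(\sigma,U')=\operatorname{st}(\sigma,U)$ and $T_{\sigma u}T_k=T_{\sigma us_k}$, as required.

- *Both lie in $W_{\mathbf a}$.* Passing from $\sigma$ to $\sigma t$ replaces the tested pairs $(j,y)$ by $(i,y)$, for those $y$ with $\sigma(i)<b(y)\le\sigma(j)$. These $y$ exceed $j$, and the labels $U(i),U(j)$ are consecutive. So $\operatorname{st}(\sigma t,U)=\operatorname{st}(\sigma,U)$. Replacing $U$ by $U'$ raises both numbers by one, in agreement with $(T_{\sigma u}+T_{\sigma us_k})T_k=q(T_{\sigma u}+T_{\sigma us_k})$.

The last claim follows from $\operatorname{st}_{\mathbf a}(\mathrm{id},V_\kappa)=\operatorname{asc}(\kappa)$. ∎

### 5.1. Tuples of graphs

Let $\mathbf a^1,\dots,\mathbf a^r$ be circular area sequences. For $\boldsymbol\sigma\in W_{\mathbf a^1}\times\dots\times W_{\mathbf a^r}$, put $\tau_0:=\mathrm{id}$, $\tau_k:=\sigma_k\cdots\sigma_1$, $\tau:=\tau_r$, and
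$$\operatorname{st}(\boldsymbol\sigma,U):=\sum_{k=1}^r\operatorname{st}_{\mathbf a^k}\big(\sigma_k,U\tau_{k-1}^{-1}\big).$$

**Theorem 13.** *For every tuple of circular area sequences,*
$$\sum_\kappa\ \sum_{\boldsymbol\sigma:\ \tau=\mathrm{id}}q^{\operatorname{st}(\boldsymbol\sigma,V_\kappa)}\,\mathbf x^\kappa=\sum_{\boldsymbol\sigma:\ \tau\text{ of finite order}}q^{\operatorname{st}(\boldsymbol\sigma,\hat\tau^{-1})}(q-1)^{n-\operatorname{cyc}(\tau)}\,\mathrm e_{\lambda(\tau)}(\mathbf x).$$

*Proof.* Let $h=C_{\mathbf a^r}\cdots C_{\mathbf a^1}$. Applying Lemma 12 to one factor at a time shows that $\langle\tau,h\rangle_U$ is the sum of $q^{\operatorname{st}(\boldsymbol\sigma,U)}$ over all $\boldsymbol\sigma$ with product $\tau$. Now use Theorem 3. ∎

**Example 14.** Let $n=r=2$ and $\mathbf a^1=\mathbf a^2=(1,1)$. Each $\sigma_k$ is one of $\mathrm{id},s_0,s_1$, and seven of the nine products have finite order. They give $(1+2q)\,\mathrm e_{11}+2(1+q)(q-1)\,\mathrm e_2$.

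### 5.2. A single graph

We check that the case $r=1$ is the formula of [AS22] and [AD26]. Identify an orientation $\theta$ with its periodic set of ascending edges. It is *admissible* if this set contains no infinite directed path. In that case, let $\operatorname{low}_\theta(j)$ be the least vertex from which $j$ can be reached.

Let $\Pi$ be a periodic partition of $\mathbb Z$ into finite blocks, and let $\operatorname{low}(j)$ be the minimum of the block of $j$. Among the vertices $i$ with $b(j)\le i<j$, let $f_j$ count those with $\operatorname{low}(i)=\operatorname{low}(j)$, and let $g_j$ count those with $\operatorname{low}(i)>\operatorname{low}(j)$.

**Proposition 15.** *Let $\sigma$ range over the elements of $W_{\mathbf a}$ whose cycles are the blocks of $\Pi$. Let $\theta$ range over the admissible orientations with $\operatorname{low}_\theta=\operatorname{low}$. Then*
$$\sum_\sigma q^{\operatorname{st}_{\mathbf a}(\sigma,\hat\sigma^{-1})}(q-1)^{n-\operatorname{cyc}(\sigma)}=\prod_{\substack{1\le j\le n\\ \operatorname{low}(j)<j}}q^{g_j}\big(q^{f_j}-1\big)=\sum_\theta(q-1)^{\operatorname{asc}(\theta)}.\tag{9}$$

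*Proof.* Build each cycle by inserting its elements in increasing order. Since $b$ is weakly increasing, $\sigma\in W_{\mathbf a}$ exactly when every non-minimal $j$ is inserted cyclically just before an element of $[b(j),j)$. There are $f_j$ such places.

For $i<j$, let $i^+$ be the first term of $\sigma(i),\sigma^2(i),\dots$ that is less than $j$. Then $\sigma(i)\ge b(j)$ if and only if $i^+\ge b(j)$. So $i\mapsto i^+$ matches the tested pairs $(i,j)$ with the vertices of $[b(j),j)$, and it preserves blocks.

If $j$ is the minimum of its block, none of these pairs contributes to the statistic. Otherwise the other blocks contribute $g_j$. The block of $j$ contributes $0,1,\dots,f_j-1$, as $j$ runs through its $f_j$ places. This proves the first equality.

In $\theta$, a block minimum has no incoming ascending edge. Any other $j$ receives ascending edges only from vertices $i$ with $\operatorname{low}(i)\ge\operatorname{low}(j)$, and equality holds at least once. Conversely, for any such choice, a path ending in $j$ stays weakly above $\operatorname{low}(j)$, and some path starts there. This proves the second equality. ∎

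Summing over $\Pi$ gives (1), with the fibers of $\operatorname{low}_\theta$ in place of the classes of highest reachable vertices. Reflecting $\mathbb Z$ and reversing the order of the colors interchanges the two versions. The vertical-strip formula follows by inclusion–exclusion over the strict edges, as in [Ale19].

## 6. The Kazhdan–Lusztig case

Let $B_w:=\sum_vP_{v,w}(q)T_v$, where the $P_{v,w}$ are the Kazhdan–Lusztig polynomials of $W$. We use the following known result: *for all $w,u,v$, the polynomial $[T_v]\,B_wT_u$ has non-negative coefficients.* It was proved for finite Weyl groups by Dyer and Lehrer [DL90], and for all Coxeter groups in [Gob17].

**Theorem 16.** *Let $h$ be any product of elements $B_w$ and $C_{\mathbf a}$. Then the coefficient of $\mathrm e_\lambda$ in $\mathrm G(h)$ lies in $(q-1)^{n-\ell(\lambda)}\,\mathbb N[q]$.*

*Proof.* By the quoted result and Lemma 12, left multiplication by each factor has all its matrix entries in $\mathbb N[q]$. So $[T_{\sigma\hat\sigma}]\,hT_{\hat\sigma}\in\mathbb N[q]$, and Theorem 3 applies. ∎

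For $h$ in the Hecke algebra of $S_n$, let $\operatorname{ch}(h):=\sum_\lambda\chi^\lambda(h)\,\mathrm s_\lambda$, where the $\chi^\lambda$ are the irreducible characters. Here Definition 2 agrees with the plethystic definition of LLT polynomials.

**Proposition 17.** *For such $h$, we have $\mathrm G(h)=(q-1)^n\,(\omega\operatorname{ch}h)[\mathbf x/(q-1)]$.*

*Proof.* Only $\sigma\in S_n$ occur in (8), and then $\hat\sigma\in S_n$. Both sides are traces, so by Lemma 11 we may take $h=\prod_{j\in J}T_j$. Ram's Frobenius formula [Ram91] gives $\operatorname{ch}(h)=(q-1)^{|J|-n}\,\mathrm h_{\lambda(J)}[(q-1)\mathbf x]$. Compare this with Lemma 7. ∎

Even for $w\in S_n$, the character of $B_w$ need not be a sum of characters of unit-interval graphs, see [AN24]. So Theorem 16 cannot be deduced from (1) by such a decomposition.

## 7. Generalized cocharge and melting lollipops

For $\mathbf c\in\mathbb N^{n-1}$, define
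$$\tilde{\mathrm G}_{\mathbf c}:=\sum_{\lambda\vdash n}\ \sum_{Q\in\mathrm{SYT}(\lambda)}q^{\sum_{i\in\mathrm{Des}(Q)}c_i}\,\mathrm s_\lambda .$$
Take $h=\prod_{i=1}^{n-1}(1+[c_i]_qT_i)$. Then $\langle\mathrm{id},h\rangle_{V_\kappa}$ is the product of the $q^{c_i}$ with $\kappa(i)<\kappa(i+1)$. The RSK correspondence, for the reversed order on colors, gives $\mathrm G(h)=\tilde{\mathrm G}_{\mathbf c}$. Thus (2) becomes
$$\tilde{\mathrm G}_{\mathbf c}=\sum_{J\subseteq\{1,\dots,n-1\}}\mathrm e_{\lambda(J)}\prod_{j\in J}(q^{c_j}-1).\tag{10}$$
For $c_i=a_{n+1-i}$ this is the cocharge identity of [Ale19], with the orientations grouped by their bottoms.

Let $\mathbf a$ be ordinary and *connected*, meaning that $a_2,\dots,a_n\ge1$. It is a *two-headed melting lollipop* if there are $1\le s\le t\le n$ such that

- $\{1,\dots,s-1\}$ and $\{t+1,\dots,n\}$ are cliques, and
- $a_j=1$ for $s<j\le\min(t+1,n)$.

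It is a *melting lollipop* if one can take $t=n$.

Huh, Nam and Yoo [HNY20] proved $\mathrm G_{\mathbf a}=\tilde{\mathrm G}_{\mathbf c}$ for melting lollipops, with $c_i=a_{n+1-i}$. Wang [Wan25] proved it for the two-headed ones, with suitable weights. Some obstructions for chains of cliques appear in [Kim26]. We show that there are no further cases.

**Theorem 18.** *Let $n\ge3$, let $\mathbf a$ be ordinary and connected, and suppose that $\mathrm G_{\mathbf a}=\tilde{\mathrm G}_{\mathbf c}$. Then $\mathbf a$ is a two-headed melting lollipop. If $c_i=a_{n+1-i}$ for all $i$, then $\mathbf a$ is a melting lollipop.*

*Proof.* We compare the ratio $R:=(q-1)\,[\mathrm e_{n-1,1}]/[\mathrm e_n]$ on the two sides. Let $m\le n$ be maximal with $a_m=m-1$, and put $p_j:=1-1/[a_j]_q$.

*Step 1: the ratio for $\mathrm G_{\mathbf a}$.* Apply (9) to the partitions with a single block, and with a singleton $\{v\}$ and one other block. The case $v=1$ contributes $1/[m-1]_q$ to $R$. A vertex $v\ge2$ contributes $(1-p_v)\prod p_j$, the product being over the edges $(v,j)$.

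For the complete graph on $\{1,\dots,m\}$ the latter terms telescope to $1$, since $p_2=0$. Adding a vertex $j>m$ creates the term $1-p_j$. It also multiplies by $p_j$ each of the terms
$$\beta_v:=(1-p_v)\,p_{v+1}\cdots p_{j-1}\qquad(b(j)\le v<j),$$
whose sum is $1-p_{b(j)}\cdots p_{j-1}$. Hence $R=1+E_n$, where
$$E_m:=\frac1{[a_m]_q},\qquad E_j:=E_{j-1}+\frac{p_{b(j)}\cdots p_{j-1}}{[a_j]_q}\quad(j>m).$$
For real $q\ge1$ all these increments are non-negative.

*Step 2: large $q$.* Since $[\mathrm e_n]\neq0$, all $c_i\ge1$, and (10) gives $R=1/[c_1]_q+1/[c_{n-1}]_q$. Letting $q\to\infty$ shows that one of $c_1,c_{n-1}$ equals $1$. Call the other one $\gamma$, so that $E_n=1/[\gamma]_q$.

Let $k:=\min(a_m,\dots,a_n)$, and let $z\ge m$ be the first index with $a_z=k$. Every summand of $E_n$ is $O(q^{1-k})$. The summand with index $z$ is asymptotic to $q^{1-k}$. Indeed, if $z>m$ then $k\le m-2$ and $b(z)\ge3$, so $a_v\ge2$ for $b(z)\le v<z$. Therefore $\gamma=k$.

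*Step 3: $q=1$.* We claim that $E_j\ge1/a_j$ for $m\le j\le n$. This is clear for $j=m$. For $j>m$ we have
$$E_j-\frac1{a_j}=\frac1{a_j}\sum_{v=b(j)}^{j-1}(E_{j-1}-\beta_v).\tag{11}$$
If $v\ge m$, then $\beta_v\le1/a_v\le E_v\le E_{j-1}$ by induction. If $v<m$, then $\beta_v\le(1-p_v)p_{v+1}\cdots p_m=1/(m-1)\le E_{j-1}$. This proves the claim.

Call $j$ *tight* if $E_j=1/a_j$. If $j>m$ is tight, all terms of (11) vanish, and the term $v=j-1$ shows that $j-1$ is tight. If $j\ge m+2$ and $a_j\ge2$, the term $v=j-2$ is positive, since $\beta_{j-2}<1/a_{j-2}$. So a tight $j$ with $a_j\ge2$ satisfies $j\le m+1$.

By Step 2, $1/k=E_n\ge E_z\ge1/k$. Thus $z$ is tight and all later increments vanish. The latter means that
$$\text{for every } z<j\le n \text{ there is } v\in[b(j),j) \text{ with } a_v=1.\tag{12}$$

*Step 4: the graph.* Suppose that $k\ge2$, so that $z\le m+1$. If $z=n$, take $s=t=n$. If $z<n$, then (12) for $j=n$ forces $v=2$. So $\{2,\dots,n\}$ is a clique, and we take $s=t=1$.

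Suppose that $k=1$. Either $z=m$, or $z-1$ is tight with $a_{z-1}\ge2$. In both cases $z\le m+2$. Let $y\le n$ be the last index with $a_y=1$. By (12) we have $a_z=\dots=a_y=1$, and $\{y,\dots,n\}$ is a clique. Take $s=z-1$ and $t=y-1$.

Finally, if $c_i=a_{n+1-i}$, then $a_n=\gamma=k$. For $k=1$ this gives $y=n$, so $t=n$ also works. For $k\ge2$ and $z<n$ it gives $n-2\le a_n\le m-1$, so $s=t=n$ works. ∎
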